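\documentclass[11pt]{article}
\usepackage[letterpaper, margin=.85in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{natbib}

\title{A short derivation of optimal subsidies for treatment of forest pests on private land}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Protecting a privately owned tree from a pest benefits people other than its owner, so a city may wish to share the cost. Tilman and Haight determined the best subsidy in a game among a municipality, two competing tree care firms, and an owner whose valuation is private. We give a short, self-contained proof of their result. The subsidy cancels from the combined payoff of the municipality and the firms, leaving the profit function of a monopolist. Firms can always avoid a loss, so this profit bounds the municipality's gain, and equal subsidies attain the bound. All four branches of the optimal policy then follow from the vertex of one parabola. The proof does not compute the firms' best response correspondences. It allows randomized bids, and it shows that the optimal subsidies are unique whenever they lead to treatment.
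\end{abstract}

An insect that spreads through an urban forest crosses many property lines, and each owner decides separately whether to pay for protection. The resulting externalities have been studied among neighboring jurisdictions facing emerald ash borer \citep{kovacs2014} and among landowners with different objectives \citep{atallah2025}. A city can encourage treatment with a subsidy, but it then also pays owners who would have treated anyway.

\citet{tilman2024} solve this trade-off in a three-stage game. Their main analytical result is that the municipality should subsidize the firms equally, that the firms pass the subsidy on to the owner, and that the best subsidy follows an explicit four-branch formula. Their proof, the only one we know of, derives each firm's monopoly bid and best responses. It then compares four types of outcome under unequal subsidies and optimizes the common subsidy separately in three ranges of treatment cost.

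The bidding stage of the game is Bertrand competition, which is well understood. \citet{kaplan2000} show that when revenue is bounded, marginal cost pricing is the only equilibrium among identical firms, even if they can randomize. \citet{jann2015} extend this to correlated equilibria and bound the price when costs differ. We use a version of their argument, in which a firm undercuts the highest price that can occur. \citet{blume2003} and \citet{denijs2012} obtain exact equilibria for unequal costs by letting the high-cost firm randomize above its cost, and we borrow this idea too. Reading a design problem as a monopoly pricing problem is familiar from \citet{bulow1989}. We claim none of these ideas as new, and we prove every fact that we use.

We reorganize the analysis around three questions. First, how much can the municipality gain from any pair of subsidies? Second, can equal subsidies deliver that much? Lastly, what price should the owner face? We find that an accounting identity answers the first question without solving for the firms' bids. The second is answered by the Bertrand argument, and the third by maximizing a quadratic.

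\section*{Treatment subsidies with competing firms}

We first recall the game of \citet{tilman2024} and state the result. A separate game is played for each assessed health state $\hat\phi$ of a tree, so we fix this state and omit it from the notation.

\paragraph{Value of treatment}
Treatment raises the survival probability of the focal tree by $k\geq0$ and changes the expected number of other surviving trees by $l$. Avoiding the loss of a tree is worth $\Delta_m$ to the municipality. It is worth $\Delta_o\sim U[a,b]$ to the owner, where $0\leq a\leq b$, and only the owner observes $\Delta_o$. These quantities enter the game only through
\begin{equation}
v=\Delta_o k,\qquad A=ak,\qquad B=bk,\qquad M=\Delta_m(k+l).
\end{equation}
Thus treatment is worth $v\sim U[A,B]$ to the owner and $M$ to the municipality. We allow $M$ to have either sign. We assume $A<B$, and cover $A=B$ in Supplementary Material Section~\ref{known}.

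\paragraph{Game structure}
The municipality announces subsidies $s_1,s_2\geq0$ for the two firms, each of which can treat the tree at cost $c\geq0$. The firms then make simultaneous, possibly random, bids $p_1,p_2\geq0$. The owner accepts one bid or neither. Tilman and Haight also require $p_j\geq c-s_j$, and our proof is valid with or without this requirement.

\paragraph{Objective functions}
We measure payoffs relative to leaving the tree untreated, which changes no player's incentives. If firm $j$ treats the tree, the payoffs are
\begin{equation}
\underbrace{M-s_j}_{\text{municipality}},\qquad
\underbrace{p_j+s_j-c}_{\text{firm }j},\qquad
\underbrace{v-p_j}_{\text{owner}},
\label{payoffs}
\end{equation}
and the other firm receives zero. As in the original model, an owner who is indifferent about treatment accepts it, and tied bids are settled by a fair coin. The only informed player moves last. A Perfect Bayesian Equilibrium therefore consists of the owner's best response, a Nash equilibrium in bids after every subsidy pair, and a subsidy choice that is optimal given these.

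\paragraph{Game equilibrium}
The subsidy policy and treatment probability found by Tilman and Haight are
\begin{equation}
(s^*,P^*)=
\begin{cases}
(0,\;1) & c\leq A\\[3pt]
(c-A,\;1) & c>A \text{ and } c+B-2A\leq M\\[3pt]
\left(\dfrac{M+c-B}{2},\;\dfrac{M-c+B}{2(B-A)}\right) & c>A \text{ and } |c-B|<M<c+B-2A\\[10pt]
\left(0,\;\dfrac{\max\{0,B-c\}}{B-A}\right) & c>A \text{ and } M\leq|c-B|.
\end{cases}
\label{policy}
\end{equation}
We prove their result in the following form. Statements about random outcomes hold with probability one throughout.

\medskip\noindent\textbf{Theorem.} {\itshape A bidding equilibrium exists after every subsidy pair. Whichever bidding equilibria the firms play, the following hold.
\begin{enumerate}
\item[(i)] After a common subsidy $s$, the lowest bid is $\max\{0,c-s\}$ if this number is below $B$. Otherwise the tree is not treated.
\item[(ii)] The pair $(s^*,s^*)$ is optimal for the municipality among all subsidy pairs, equal or not. It is therefore chosen in a Perfect Bayesian Equilibrium.
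\item[(iii)] Every optimal pair leads to treatment with probability $P^*$ and to zero profit for both firms. If $P^*>0$, then $(s^*,s^*)$ is the only optimal pair.
\end{enumerate}}

\noindent Part (i) is complete pass-through, limited only by the rule that bids cannot be negative.

The proof is given in Supplementary Material Section~\ref{analysis}, and its idea can be read from equation~\ref{payoffs}. When the tree is treated at price $p$, the municipality and the firms together receive $M-c+p$, whatever the subsidies are. The firms' expected share is never negative, and equal subsidies of at most $c$ reduce it to zero. The municipality is therefore in the position of a monopolist who has unit cost $c-M$ and may charge at most $c$. Its best price is
\begin{equation}
p^*=\min\left\{c,\;B,\;\max\left\{A,\;\frac{B+c-M}{2}\right\}\right\},
\label{price}
\end{equation}
where a price of $B$ means that the tree goes untreated. The branches of equation~\ref{policy} record which term of equation~\ref{price} is selected.

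\section*{Discussion}

Most of the original derivation is spent finding out what the firms do after each subsidy pair. To bound the municipality's gain, it is enough to know that firms do not lose money and that the price does not exceed $c$. This removes the best response correspondences and the case analysis of unequal subsidies. Optimizing over the price then merges the three ranges of treatment cost into one calculation, with no derivatives.

The argument also settles a technical point. Under unequal subsidies, the original derivation has one firm undercut the other by a small $\epsilon$, which is not an exact best response when prices are continuous. Our bound applies to every bidding equilibrium, and we exhibit an exact one after each subsidy pair.

Uniformity of the owner's value is used only to locate the best price. For any atomless distribution of non-negative values with upper endpoint $B$, equal subsidies remain optimal and the municipality solves the corresponding monopoly problem. We have not revisited the rule for public trees or the simulations of pest spread in \citet{tilman2024}. The former is a direct comparison of benefit and cost, and the latter take equation~\ref{policy} as an input.

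\appendix
\newpage
\begin{center}\Large\textit{Supplementary Material}\end{center}

\section{Analysis}\label{analysis}

We prove the theorem by working backward from the owner's decision.

\subsection{Tree owner behavior}

The owner accepts the lowest bid exactly when it is at most $v$. Let $D(x)=\Pr(v\geq x)$, which equals $1$ for $x\leq A$, equals $(B-x)/(B-A)$ on $[A,B]$, and vanishes for $x\geq B$. Define the \emph{price} as
\[
p=\min\{p_1,p_2,B\}.
\]
Bids are independent of $v$. Given the bids, the tree is therefore treated with probability $D(p)$, and an owner who treats pays $p$.

\subsection{Firm behavior}\label{firms}

Fix a subsidy pair, and let $r=\max\{0,\,c-s_1,\,c-s_2\}$, so that $0\leq r\leq c$. Write $U_1$, $U_2$ and $U_m$ for the expected payoffs of the firms and the municipality.

\paragraph{Two bounds}
Every bidding equilibrium satisfies
\begin{equation}
U_1,U_2\geq0\qquad\text{and}\qquad p\leq r.
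\label{bounds}
\end{equation}
The first bound holds because a bid of $r$ never loses money.

For the second, let $\bar p\leq B$ be the essential supremum of $p$, and suppose that $\bar p>r$. Put $t=\frac13r+\frac23\bar p$. Since $t<\bar p$, we have $D(t)>0$, and the event $F$ that both bids exceed $t$ has positive probability. Given $F$, the tree is treated with probability at most $D(t)$. Some firm $j$ gets at most half of this probability, so its expected profit given $F$ is at most $\frac12(\bar p+s_j-c)D(t)$. Let this firm bid $\min\{p_j,t\}$ instead. Since $r\geq c-s_j$, its expected profit given $F$ rises to
\[
(t+s_j-c)D(t)\;\geq\;\tfrac23(\bar p+s_j-c)D(t)\;>\;0.
\]
Outside $F$, its bid changes only when that bid was losing, and the new bid $t>r$ cannot lose money. The deviation is profitable, which is a contradiction.

\paragraph{Equal subsidies}
If $s_1=s_2=s$, then
\begin{equation}
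p=\min\{r,B\},\qquad\text{where } r=\max\{0,c-s\}.
\label{pass}
\end{equation}
For $s\geq c$ this follows from $0\leq p\leq r=0$. For $s<c$, we have $0\leq U_1+U_2=E[(p-r)D(p)]$, while $p\leq\min\{r,B\}$. Hence $(p-r)D(p)=0$, so $p=r$ or $p=B$, and equation~\ref{pass} follows. This proves part (i).

\paragraph{Existence}
Label the firms so that $s_1\geq s_2$. If $s_1=s_2$ or $r=0$, let both firms bid $r$. Each earns at least zero, a higher bid loses, and a lower bid is either below $c-s_j$ or negative. This is an equilibrium.

Otherwise, put $z=c-s_1$, so that $z<r=c-s_2$. Let firm 1 bid a maximizer of $(x-z)D(x)$ on $[\max\{0,z\},r]$. Let firm 2 draw its bid from the shifted equal-revenue distribution of pricing theory,
\[
\Pr(p_2>x)=\frac{r-z}{x-z},\qquad x\geq r,
\]
which has no atoms. A bid $x\leq r$ earns firm 1 the amount $(x-z)D(x)$, which is at most zero if $x<z$. A bid $x>r$ earns it $(r-z)D(x)\leq(r-z)D(r)$. So firm 1 is best responding. Firm 2 earns zero, and it could profit only by winning with a bid above $r$, which is impossible. This is again an equilibrium.

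\subsection{Municipality behavior}\label{muni}

\paragraph{Reduction to a choice of price}
Define
\[
G(x)=(M-c+x)D(x),\qquad X=[0,\min\{c,B\}].
\]
The subsidy cancels when we add the first two payoffs in equation~\ref{payoffs}, so $U_m+U_1+U_2=E[G(p)]$. By equation~\ref{bounds}, every subsidy pair and every bidding equilibrium satisfy
\begin{equation}
U_m\;=\;E[G(p)]-U_1-U_2\;\leq\;\max_{x\in X}G(x).
\label{key}
\end{equation}
Conversely, for any $x\in X$, the common subsidy $c-x$ gives $p=x$ by equation~\ref{pass}, and hence $U_m=G(x)$. Equal subsidies therefore attain the bound.

\paragraph{The best price}
On $[0,A]$, the function $G$ is linear with slope one. On $[A,B]$, it is a concave parabola with roots $c-M$ and $B$, and so with vertex
\[
w=\tfrac12(B+c-M).
\]
Thus on $[0,B]$, it increases strictly up to $\min\{B,\max\{A,w\}\}$ and decreases strictly afterward. Its unique maximizer on $X$ is the price $p^*$ of equation~\ref{price}, and the common subsidy $c-p^*$ is optimal. If $p^*=B$, then $c\geq B$. In that case zero subsidies also give $p=B$ and $U_m=0=G(B)$, so they are optimal too.

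\subsection{Outcomes under optimal subsidies}

\paragraph{The four branches}
If $c\leq A$, then $p^*=c$. If $c>A$, note that
\[
w\leq A\iff M\geq c+B-2A,\qquad\qquad w\geq\min\{c,B\}\iff M\leq|c-B|.
\]
The four branches of equation~\ref{policy} are therefore the cases in which $p^*$ equals $c$, $A$, $w$ and $\min\{c,B\}$, in that order. In each branch, substitution gives $P^*=D(p^*)$. It also gives $s^*=c-p^*$ if $p^*<B$, and $s^*=0$ if $p^*=B$. This proves part (ii).

\paragraph{Uniqueness}
Any optimal pair gives equality in equation~\ref{key}, which forces $p=p^*$ and $U_1=U_2=0$. The tree is then treated with probability $P^*$, the municipality gains $G(p^*)$, and the owner gains $\max\{0,v-p^*\}$.

Suppose that $P^*>0$, so that $p^*<B$. Some firm, say firm 1, treats the tree with positive probability. It does so at price $p^*$ and earns zero, so $s_1=c-p^*$. Firm 2 must bid $p^*$ with probability one, since otherwise firm 1 would profit from a bid slightly above $p^*$. Because ties are settled by a fair coin, firm 2 also treats with positive probability, and so $s_2=c-p^*$ as well. This proves part (iii).

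Every bid that we prescribed for firm $j$, in an equilibrium or as a profitable deviation, respects the requirement $p_j\geq c-s_j$ when it is imposed. The theorem therefore holds in both versions of the game. \hfill$\square$

\section{Special case where the owner's benefit is known}\label{known}

If $a=b$ or $k=0$, then $A=B$, and $D(x)$ equals $1$ for $x\leq B$ and $0$ otherwise. The equilibria constructed in Section~\ref{firms} remain valid, with firm 1's maximizer existing because $D$ is upper semicontinuous. In each of them the lowest bid is a number $x\in[0,c]$, so $U_m=G(x)-U_1-U_2\leq G(x)$. The common subsidy $c-x$ leads both firms to bid $x$ and attains $G(x)$.

If $c\leq B$, then $G$ is increasing on $[0,c]$, so a zero subsidy is optimal and the tree is treated. If $c>B$, the best choice is either $x=B$, with certain treatment and gain $M-c+B$, or $x=c$, with no treatment and no gain. Equation~\ref{policy} therefore still describes an equilibrium, with the third branch empty and $P^*=0$ in the fourth. The second and fourth branches now overlap at $M=c-B$, where both are optimal.

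\end{document}
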